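\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Switching Times for Three, Four, and Five Hard Disks in a Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the time $\tau$ for hard disks of unit radius to change
their order diverges as the radius $3+\e$ of their circular container
approaches 3. For four disks, simulations and a count of collinear states
had suggested $\tau\sim\e^{-9/2}$. We prove that $\tau\sim\e^{-5}$, for both
diffusive and ballistic dynamics. The bottleneck is an extended region in
which one disk is caged by the other three. We find the limiting free energy
landscape of this region in closed form, and express the diffusive prefactor
exactly through the conductance of that landscape. We also obtain exact
diffusive asymptotics for five disks, where $\tau\sim\e^{-6}$, and for three
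disks, where $\tau\sim\e^{-3}$ rather than the accepted $\e^{-7/2}$. Six or
more disks cannot switch in this limit.
\end{abstract}

\maketitle

\section{Introduction}

Rates of rare events are commonly estimated by counting states. In
transition state theory, which dates from the 1930s \cite{eyring35}, one
picks a surface that every rearrangement must cross and compares the number
of microstates on it with the number in the starting basin. Kramers showed in
1940 that for diffusive motion the width of the barrier matters as well
\cite{kramers40}. Both ideas were later applied to barriers made only of
entropy \cite{zhou91,zwanzig92}.

Hard particles are a natural test of these ideas. In 1962 Salsburg and Wood
used the fact that the free volume of tightly packed particles is nearly a
polytope \cite{salsburg62}. Small systems of disks in a square were studied
in the 1990s \cite{speedy94,bowles99}, and Barnett-Jones {\it et al.} found
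that polytope counts reproduce their molecular dynamics rates
\cite{barnettjones13}.

A circular container was considered by Hunter and Weeks \cite{hunter12}. They
placed three Brownian disks of radius 1 in a circle of radius $3+\e$, and
showed that the number of collinear states scales as $\e^{7/2}$. The
resulting law $\tau\sim\e^{-7/2}$ is still the expected passive limit in
recent work on active disks \cite{popowski26}. Weeks and Criddle added a
fourth disk \cite{weeks20}. They built three different free energy
landscapes, argued that the new disk supplies one more factor of $\e$, and
found $\tau\sim\e^{-9/2}$ consistent with diffusive and ballistic
simulations. We know of no proof of either law.

There are reasons for caution. Pal {\it et al.} found in a model of kinetic
arrest that the volume of the transition states does not by itself fix the
relaxation time \cite{pal08}. For two disks passing in a channel, state
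counting and the reduced diffusion equation give exponents that differ by
$1/2$, and the correct value has been debated \cite{bowles04,mon06,ahmadi17}.

In this paper we derive the switching time from the dynamics itself, and find
that both exponents must be changed. For diffusion we use the variational
principle for rates \cite{e06,lu15} and the standard method for limits of
thin domains \cite{hale92}. The outcome resembles the theory of
Holmes-Cerfon, Gortler, and Brenner for sticky spheres, where rates are set by
diffusion along floppy modes \cite{holmes13}. For ballistic motion we
construct a virial-type quantity that no collision along the transition can
decrease. We make no assumption of ergodicity, and we report no simulations.

\section{Dynamics of the model system}
\label{model}

The system consists of $N$ distinguishable disks of radius 1. Their centers
are at least 2 apart and lie within a distance $a=2+\e$ of the origin. We
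write $\Omega_\e$ for the set of allowed configurations, $Z_N$ for the volume
of $\Omega_0$, and $b^2=a^2-4\approx4\e$. Throughout, $\e$ is small, $C$ is a
constant independent of $\e$, and $\asymp$ means equality up to such
constants.

For each cyclic order $\sigma$ we define a state $A_\sigma$. It consists of
the configurations whose centers form a convex polygon in that order, with
every interior angle at most $\pi-\eta$. The margin $\eta$ is fixed in
$[0,\eta_0]$, where $\eta_0\le0.1$ is a positive constant chosen in
Sec.~\ref{ballistic}. For $N=3$ we require $\eta>0$, so that the two states
are disjoint. For $N=4$ these are the six states of Ref.~\cite{weeks20}. A
switch occurs when the system enters a state other than the last one it
visited, and $1/\tau$ is the mean number of switches per unit time in
equilibrium.

We consider two kinds of motion. Diffusive dynamics is reflecting Brownian
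motion with diffusion constant $D$, the limit of small Monte Carlo steps. The
standard rate formula for a reversible diffusion \cite{e06,lu15} reads
\begin{equation}
\frac1\tau=\frac{D}{|\Omega_\e|}\sum_\sigma\min_f E(f),\qquad
E(f)=\int_{\Omega_\e}|\nabla f|^2 ,
\label{rate}
\end{equation}
where $f=1$ on $A_\sigma$ and $f=0$ on the other states.

Ballistic dynamics is free flight with elastic collisions. As in
Ref.~\cite{weeks20}, the total angular momentum $L$ is zero. We scale the
$2N$-component velocity $V$ to unit length and use the invariant measure
$\delta(|V|^2-1)\delta(L)\,dx\,dV$. Its density on $\Omega_\e$ is bounded
above and below. Singular trajectories have measure zero \cite{cfs82}.

Our first result is that {\bf for diffusive dynamics, $\tau$ diverges as
$\e^{-3}$, $\e^{-5}$, and $\e^{-6}$ for three, four, and five disks.}
More precisely, as $\e\to0$,
\begin{align}
\frac1\tau&=\frac{2^{N-2}\pi N!\,D}{Z_N}\,[\kappa_N+o(1)]\,\e^{N+1},
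&&N=4,5,\label{main}\\
\frac1\tau&=\frac{32\sqrt2\,\pi D}{Z_3}\,[J+o(1)]\,\e^{3},&&N=3.
\label{main3}
\end{align}
The positive numbers $\kappa_N$ and $J$ are given in Eqns.~\ref{kappa} and
\ref{J}. They do not depend on $\eta$.

Our second result is that {\bf four ballistic disks have the same exponent as
four diffusing disks:}
\begin{equation}
C^{-1}\e^{-5}\le\tau\le C\e^{-5}.
\label{mainb}
\end{equation}
These statements are proved in Secs.~\ref{diffusive}--\ref{three}.

The geometry we need comes from one inequality. Any two centers $\vec x$ and
$\vec x'$ satisfy
\begin{equation}
2\vec x\cdot(\vec x'-\vec x)=|\vec x'|^2-|\vec x|^2-|\vec x'-\vec x|^2
\le b^2-|\vec x|^2 .
\label{key}
\end{equation}
Since $|\vec x'-\vec x|\le2a$, a center with $|\vec x|>b$ is therefore a
vertex of the convex hull, with interior angle at most
\begin{equation}
\pi-2\arcsin\frac{|\vec x|^2-b^2}{4a|\vec x|}.
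\label{angle}
\end{equation}
In particular, the system is in one of the states whenever every center is at
least $1/2$ from the origin.

To change its order, the system must thus bring one disk within $b$ of the
origin. Call this the inner disk, at position $\vec p$. The $m=N-1$ outer
disks are then close to the wall, at $\vec x_j=r_j\hat r_j$. We number them
counterclockwise, with polar angles $\theta_j$ and gaps
$\alpha_j=\theta_{j+1}-\theta_j\ge\pi/3-O(b)$. Convexity is lost when $\vec
p$ lies on the segment joining two outer neighbors, whose gap is then
$\pi+O(b)$. The other $N-2$ gaps must fit into the remaining half circle, so
no switch is possible for $N\ge6$.

\section{Free Energy Landscapes}
\label{landscape}

Take $N=4$ or 5. We call the inner disk caged when it is inside the polygon
of the outer disks. A cage is specified by the inner disk and the order of
the outer ones, so there are $N(N-2)!$ cages. For $N=4$ these are the eight
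corners of the cubical landscape of Ref.~\cite{weeks20}.

As $\e\to0$, the gaps of a cage range over the polytope
\[
H=\Big\{\pi/3<\alpha_j<\pi,\ \ \textstyle\sum_j\alpha_j=2\pi\Big\}.
\]
We call the part of its boundary with $\alpha_j=\pi$ gate $j$. The $m$ gates
lead to $m$ different states. For $N=4$, $H$ is a regular hexagon and the
gates are alternate sides. For $N=5$, $H$ is a tetrahedron and the gates are
its vertices.

Suppose all gaps are at most $\pi-\delta$, with $\delta>0$ fixed. Then $\vec
p$ makes an angle of at most $(\pi-\delta)/2$ with some $\hat r_j$. Equation
\ref{key} gives $\vec p\cdot\vec x_j\le b^2$, so $|\vec p|=O(\e)$. We can
therefore write $\vec p=\e\vec\xi$ and $r_j=2+\e s_j$ with $\vec\xi$ and
$s_j$ bounded. The constraints converge to
\begin{equation}
\alpha_j\ge\pi/3,\qquad \hat r_j\cdot\vec\xi\le s_j\le1 .
\label{fiber}
\end{equation}
At fixed angles this is a convex polytope in $(\vec\xi,s)$, with volume
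\begin{equation}
w(\alpha)=\int_P\prod_{j=1}^m(1-\hat r_j\cdot\vec\xi)\,d^2\xi .
\label{w}
\end{equation}
Here $P=\{\hat r_j\cdot\vec\xi<1\text{ for all }j\}$ is a polygon
circumscribed about the unit circle. To leading order, the probability
density of the gaps in one cage is $2^N\pi\e^{N+1}w/Z_N$.

For $N=4$, $P$ is a triangle of area $\prod_j\tan(\alpha_j/2)$, with sides
$\tan(\alpha_i/2)+\tan(\alpha_j/2)$. Each factor in Eqn.~\ref{w} is a height
of the triangle times a barycentric coordinate. The product of the three
barycentric coordinates has mean $1/60$, and so
\begin{equation}
w=\frac{2}{15}\prod_{j=1}^3\frac{\sin^3(\alpha_j/2)}{\cos^2(\alpha_j/2)} .
\label{w4}
\end{equation}
This gives a third result: {\bf the transition region of four disks is a
plateau, with $F/k_BT=5\ln(1/\e)-\ln w+\text{const}$.} The second derivative
of the logarithm of each factor equals 1 at $\alpha_j=2\pi/3$. Hence the
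symmetric arrangement is a local maximum of $F$, as observed in
Ref.~\cite{weeks20}.

Near a gate, at $\delta=\pi-\alpha_j$, we have
\begin{equation}
w\asymp\delta^{-2}\ \ (N=4),\qquad w\asymp\delta^{-3}\ \ (N=5).
\label{wgate}
\end{equation}
The first estimate follows from Eqn.~\ref{w4}. For the second, $P$ has width
$\asymp1$ and length $\asymp1/\delta$. Two factors in Eqn.~\ref{w} are $O(1)$
and two are $O(1/\delta)$, and all four attain these sizes on a fixed
fraction of $P$.

We can now see why counting collinear states fails. The line of three disks
can sit a distance $\asymp\e^{1/2}$ from the origin. When it is displaced
away from the fourth disk, that disk has radial room $\asymp\e^{1/2}$ rather
than $\e$. The collinear states thus number at least $C^{-1}\e^4$. However,
entering a cage does not complete a switch. The inner disk must leave by a
different gate, and in between the outer disks must move through a finite
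angle in a channel of cross section $\asymp\e^5$.

The same power appears in all three landscapes of Ref.~\cite{weeks20}. The
center of the two dot product landscapes corresponds to one disk lying at the
orthocenter of the others. The center of a corner in the cross product
landscape corresponds to one disk lying at their centroid. At $\e=0$ either
condition describes a caged disk, which must be at the circumcenter, so the
outer triangle is equilateral. By compactness, a small fixed histogram bin at
any of these centers samples only the middle of $H$, and has probability
$\asymp\e^5$. Measured in this way, all three barrier heights are
$5\ln(1/\e)+O(1)$.

To turn the landscape into a rate, we define its conductance,
\begin{equation}
\kappa_N=\inf_hW(h),\quad
W(h)=\int_Hw\sum_{j=1}^m\Big(\frac{\partial h}{\partial\theta_j}\Big)^2
d^{m-1}\alpha .
\label{kappa}
\end{equation}
The infimum is over admissible $h(\alpha)$, meaning Lipschitz functions equal
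to 1 near gate 1 and 0 near the other gates. By symmetry, the choice of gate
does not matter.

For four disks there is a simple explicit bound. Hold $\alpha_3=\gamma$ fixed
in $(\pi/3,2\pi/3)$ and vary $\theta_2$. This traces a segment from gate 1 to
gate 2, with resistance $R(\gamma)=\int d\alpha_1/w$. Put $t=\tan(\gamma/4)$,
$k=1-t^4$, and $x=t^{-1}\tan[(\alpha_1-\alpha_2)/4]$. Then
\[
R=\frac{15}{8}t^2k^2\!\int_{-1}^1\!\frac{(1-x^2)^2dx}{(1-t^4x^2)^3}
\le2t^2\Big(\frac{6k^2}{7}+\frac1{7k}\Big)\le2t^2 ,
\]
where we used convexity in $x^2$ and $8/9\le k\le1$. The same holds for
$\theta_1$ and gate 3. The Cauchy--Schwarz inequality on each segment gives
\begin{equation}
\kappa_4\ge2\int_{\pi/3}^{2\pi/3}\frac{d\gamma}{R(\gamma)}\ge8-\frac\pi3 .
\end{equation}

\section{Quantifying the diffusive rate}
\label{diffusive}

Each of the $(N-1)!$ states adjoins $N$ cages. To prove Eqn.~\ref{main}, it
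suffices to show that each of these cages contributes
$2^{N-2}\pi\kappa_N\e^{N+1}$ to the minimum in Eqn.~\ref{rate}. In the
variables of Sec.~\ref{landscape}, its contribution to $E$ is
\begin{multline}
\e^{N+1}\int\Big[\e^{-2}\big(|\nabla_\xi f|^2+|\nabla_sf|^2\big)\\
+\sum_j r_j^{-2}\Big(\frac{\partial f}{\partial\theta_j}\Big)^2\Big]
\prod_jr_j\;d^m\theta\,d^2\xi\,d^ms .
\label{scaled}
\end{multline}

For the upper bound, fix an admissible $h$ and define a trial function
$f_\sigma$. On convex configurations it is 1 if the order is $\sigma$ and 0
otherwise. In a cage adjoining $\sigma$ it is $h(\alpha)$, with gate 1 leading
to $\sigma$. In the other cages it is 0. This function is continuous, because
cages meet convex configurations only where some $\alpha_j=\pi+O(b)$. Its
gradient vanishes unless all gaps are at most $\pi-\delta$, for some fixed
$\delta>0$. Equation \ref{fiber} and dominated convergence then show that
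each cage contributes $2^{N-2}\pi\e^{N+1}[W(h)+o(1)]$.

For the lower bound, let $f$ be the minimizer, along a sequence $\e\to0$. We
may assume that $0\le f\le1$ and that $f$ is invariant under rotations. We
have just shown that $E(f)\le C\e^{N+1}$. By Eqn.~\ref{scaled}, $f$ is
bounded in the Sobolev space $H^1$ on compact subsets of the interior of the
limiting domain. A subsequence therefore converges there, weakly in $H^1$ and
strongly in $L^2$.

The factor $\e^{-2}$ forces the limit to be constant on each convex polytope
of Eqn.~\ref{fiber}, so the limit is a function $h(\alpha)$. By lower
semicontinuity, the cage contributes at least
$2^{N-2}\pi\e^{N+1}[W(h)-o(1)]$, and $W(h)$ is finite.

It remains to prove $W(h)\ge\kappa_N$. Let $h_j$ be the value, 0 or 1, that
$f$ takes in the state beyond gate $j$. Let $S_\delta$ be the layer of $H$
with $\delta<\pi-\alpha_j<2\delta$, and let $W_\delta$ be the part of $W(h)$
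that comes from $\pi-\alpha_j<2\delta$. We will show that
\begin{equation}
\delta^{-2}\int_{S_\delta}w\,(h-h_j)^2\le CW_\delta .
\label{hardy}
\end{equation}
Since $W_\delta\to0$, cutting off $h-h_j$ linearly across $S_\delta$ then
changes $W$ by $o(1)$. The resulting function has the right constant value
near each gate. Elsewhere $w\asymp1$, so it can be approximated by admissible
functions. Thus Eqn.~\ref{hardy} completes the proof.

We use the following consequence of the Cauchy--Schwarz inequality. Consider
a family of disjoint paths in $\Omega_\e$, with parameter $t$ and bounded
speed. Label them by a variable $\omega$ with probability measure $d\omega$,
and suppose the volume they sweep out is at least $B(t)\,dt\,d\omega$. Then
the change $\Delta f$ between any two points on each path obeys
\begin{equation}
\langle(\Delta f)^2\rangle_\omega\le C\,E(f)\int\frac{dt}{B(t)} .
\label{paths}
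\end{equation}

\subsection*{Four disks}

The disks $\vec p$ and $\vec x_j$ do not overlap if $\hat r_j\cdot\vec p\le
r_j-2$. Hence $\Omega_\e$ contains the product set
\[
|\vec\xi|<1/2,\qquad1/2<s_j<1,\qquad\alpha_j>\pi/3 ,
\]
which extends past the gates. On this set $f$ is bounded in $H^1$, so $h$
extends to an $H^1$ function on the whole triangle $\{\alpha_j>\pi/3\}$.

Where $\alpha_j>\pi$, slide the inner disk a unit distance along the bisector
of that gap. This decreases every $\hat r_i\cdot\vec p$, so the path is
allowed, and it ends in the state beyond gate $j$. These paths have
$B\asymp\e^4$, so Eqn.~\ref{paths} gives $\langle(f-h_j)^2\rangle=O(\e)$ at
their starting points. Therefore $h=h_j$ wherever $\alpha_j>\pi$.

Now follow rays from the corner of the triangle at $\alpha_j=4\pi/3$. By
Eqn.~\ref{wgate}, a point of $S_\delta$ satisfies
\[
(h-h_j)^2\le C\delta^3\int w\,|\nabla h|^2\,d\ell ,
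\]
with the integral taken along its ray back to the gate. Integrating over
$S_\delta$ gives Eqn.~\ref{hardy}.

\subsection*{Five disks}

Here the gate is a single point of $H$, and we must use the widening of the
cage near it. Consider gate 4, with $\alpha_4=\pi-\delta$. Choose axes so
that $\theta_1=-\delta/2$ and $\theta_4=\pi+\delta/2$, with the gate facing
downward. Set
\begin{align*}
&\alpha_i=\pi/3+\delta\beta_i\quad(i=1,2,3),&&
\textstyle\sum_i\beta_i=1,\ \ \beta_i>1/4,\\
&\vec\xi=(\xi_0,-\zeta_0/\delta),&&|\xi_0|<0.1,\ \ 0.01<\zeta_0<0.02,\\
&s_{2,3}=-\zeta_{2,3}/\delta,&&0<\zeta_{2,3}<0.005,
\end{align*}
and $1/2<s_{1,4}<1$. These configurations are allowed for
$\sqrt\e\le\delta\le0.02$. Indeed, $\hat r_i\cdot\vec\xi\le0.12$ for $i=1,4$,
and $\hat r_i\cdot\vec\xi\le0.1-0.008/\delta<s_i$ for $i=2,3$. Neighboring
outer disks are separated by at least
\[
2\sqrt{r_ir_{i+1}}\,\sin(\alpha_i/2)\ge(2-0.005\delta)(1+\delta/5)>2 .
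\]

Start at $\delta\in(\delta_0,2\delta_0)$ with $\delta_0<0.01$ fixed, and
decrease $\delta$ with the other parameters held constant. Stop at a value
chosen uniformly in $(\sqrt\e,1.1\sqrt\e)$. The speed is bounded because
$\e/\delta^2\le1$. The cross section is
$B\asymp\e^3(\e/\delta)^3\delta^2=\e^6/\delta$. By Eqn.~\ref{paths}, this leg
has $\langle(\Delta f)^2\rangle\le C\delta_0^2$.

Next slide the inner disk straight down a unit distance, into the state
beyond the gate. It moves away from disks 2 and 3. Its horizontal distance
from disks 1 and 4 is at least
\[
(2+\e/2)(1-1.21\e/8)-0.1\e>2 .
\]
This leg has $B\asymp\e^{11/2}$, so
$\langle(\Delta f)^2\rangle=O(\sqrt\e)$. Letting $\e\to0$, we find that
$(h-h_4)^2$ has mean at most $C\delta_0^2$ on a fixed fraction of
$S_{\delta_0}$.

The layers $S_\delta\cup S_{\delta/2}$ are dilations of one three-dimensional
convex polytope. By Poincar\'e's inequality and Eqn.~\ref{wgate}, the
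variance of $h$ on such a layer is at most $C\delta^2W_\delta$. So the mean
of $h$ on $S_\delta$ tends to $h_4$, and the means on $S_\delta$ and
$S_{\delta/2}$ differ by at most $C\delta W_\delta^{1/2}$. Summing this
geometric series, $(h-h_4)^2$ has mean at most $C\delta^2W_\delta$ on
$S_\delta$. This is Eqn.~\ref{hardy}.

The same bound applies to any admissible $h$. Together with Poincar\'e's
inequality on $H$, where $w$ is bounded below, it shows that $\kappa_5>0$.

\section{Quantifying the ballistic rate}
\label{ballistic}

One half of Eqn.~\ref{mainb} is immediate. The trial function $f_\sigma$
changes by 1 during every switch out of $A_\sigma$, and $|V|=1$. Therefore
\begin{equation}
1/\tau\le\sum_\sigma\langle|\nabla f_\sigma|\rangle\le C\e^{N+1},
\qquad N=4,5 .
\label{flux}
\end{equation}

For the other half, we must find enough trajectories that cross the cage from
one state to another, even though they may undergo of order $1/\e$ collisions
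on the way. We let disk 1 run along the wall while disks 2 and 3 recoil
together. Let $V_*$ be the unit vector in which the outer disks have
counterclockwise velocities $(2,-1,-1)/\sqrt6$ and all other components
vanish. Fix a small $\rho\gg b$. We follow a trajectory while it stays in the
region
\[
U:\quad|\vec p|<\rho,\quad85^\circ<\alpha_2<95^\circ,\quad
130^\circ<\alpha_3<195^\circ .
\]
In $U$ we have $70^\circ<\alpha_1<145^\circ$ and $r_j=2+O(\rho)$, so the
outer disks never touch each other. Until stated otherwise, constants are
independent of $\rho$.

We first bound the torque on disk 1. Let $\hat n_j$ be the unit vector from
$\vec p$ toward $\vec x_j$. Equation \ref{key} gives $\vec p\cdot\hat n_j\le
b^2/4$. Let $\hat n_1^\perp$ be $\hat n_1$ turned counterclockwise by
$90^\circ$, and put $\vec k=\hat n_1^\perp+\vec p/(2|\vec p|)$. This vector
has length at most $3/2$, and points between $60^\circ$ and $120^\circ$ from
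$\hat n_1$. It therefore lies between $\hat n_1$ and $\hat n_2$ or between
$\hat n_2$ and $\hat n_3$.

Each of these pairs spans less than $150^\circ$. So $\vec k$ is a nonnegative
combination of the $\hat n_j$, with coefficients summing to at most $|\vec
k|/\cos75^\circ<6$. Hence $\vec p\cdot\vec k\le3b^2/2$, which says that
\begin{equation}
\vec p\times\hat n_1\ge\tfrac12|\vec p|-\tfrac32b^2 .
\label{torque}
\end{equation}

The torque can be slightly negative, so we add a correction to the angular
momentum of disk 1:
\begin{equation}
G=\vec x_1\times\vec v_1+\sum_{j=1}^3(a^2-r_j^2)(\vec x_j-\vec p)\cdot\vec v_j
-8\chi\,\vec p\cdot\vec v_p .
\end{equation}
Here $\chi$ is 1 for $|\vec p|\le b/2$, 0 for $|\vec p|\ge b$, and linear in
$|\vec p|$ in between.

A wall collision leaves $G$ unchanged, since the impulse is radial and
$r_j=a$. When disk $j$ hits the inner disk, it receives an impulse $I\hat
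n_j$ with $I>0$. At contact $\vec x_j=\vec p+2\hat n_j$, so that $4\vec
p\cdot\hat n_j=(b^2-|\vec p|^2)-(a^2-r_j^2)$. The jump in $G$ is then given by
\begin{multline*}
\Delta G/I=\delta_{j1}\,\vec p\times\hat n_1+2(1-\chi)(a^2-r_j^2)\\
+2\chi\,(b^2-|\vec p|^2).
\end{multline*}
If $|\vec p|\le b/2$, the last term is at least $3b^2/2$, which offsets the
worst case of Eqn.~\ref{torque}. If $|\vec p|>b/2\ge3b^2$, every term is
nonnegative. Thus {\bf no collision in $U$ decreases $G$.}

In free flight $\vec x_1\times\vec v_1$ is constant. The gradient of
$\chi\vec p$ is bounded, $a^2-r_j^2=O(\rho)$, and $(\vec x_j-\vec p)\cdot\vec
v_j=r_j\dot r_j+O(\rho)$. Differentiating $G$ therefore gives
\[
|\dot G|\le C\Big(|\vec v_p|^2+\sum_j\dot r_j^2+\rho\Big)
\le C\big(|V-V_*|^2+\rho\big).
\]
Since $L=0$, the three tangential velocities sum to $O(\rho)$. It follows
that $V\cdot V_*=(\sqrt6/4)\,G+O(\rho)$, and so
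\[
\Phi\equiv2-(\sqrt6/2)\,G=|V-V_*|^2+O(\rho).
\]
Collisions do not increase $\Phi$, and between them $\dot\Phi\le
C(\Phi+C\rho)$. By Gronwall's inequality, a trajectory that starts with
$|V-V_*|^2<\rho$ keeps $|V-V_*|^2\le C\rho$ until time 2 or until it leaves
$U$. Meanwhile
\[
\dot\alpha_2=O(\sqrt\rho),\qquad\dot\alpha_3=\sqrt6/4+O(\sqrt\rho).
\]

Now fix $\rho$ small enough, and let $\Gamma$ be the set of initial
conditions with
\[
|\vec p|<\e/2,\qquad2+\e/2<r_j<a,\qquad|V-V_*|^2<\rho ,
\]
and with $\alpha_1$ and $\alpha_3$ within $1^\circ$ of $135^\circ$. The
angular momentum of $V_*$ is $O(\e)$ here, so a fixed fraction of velocities
qualifies. Hence $\Gamma$ has probability $\asymp\e^5$.

Since $2\times\sqrt6/4$ radians exceeds $61^\circ$, every trajectory from
$\Gamma$ leaves $U$ before time 2. It does so at $\alpha_3=195^\circ$ or at
$|\vec p|=\rho$. In the first case the outer disks, seen from $\vec p$, span
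less than $170^\circ$. In the second, Eqn.~\ref{angle} shows that $\vec p$ is
a vertex with interior angle at most $\pi-\rho/5$. We choose
$\eta_0=\rho/5$. In both cases the system is then in a state. Its inner disk
lies between disks 3 and 1, since the other two gaps are below $150^\circ$.

Reflecting the plane and reversing time preserves $\Gamma$, with disks 2 and
3 exchanged. So at some time in $[-2,0]$ the same trajectory was in the state
with the inner disk between disks 1 and 2. Every trajectory through $\Gamma$
therefore switches during $[-2,2]$. The mean number of switches in that
interval is $4/\tau$, so $4/\tau\ge C^{-1}\e^5$. This proves
Eqn.~\ref{mainb}.

\section{Three disks}
\label{three}

With three disks there is no cage. The two states are joined by three necks,
one for each choice of the middle disk. Take the first axis along $\vec
x_2-\vec x_1$, at angle $\phi$, and write
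\[
\vec x_1=(X_1,Y),\qquad\vec x_2=(X_2,Y),\qquad\vec p=(X,y).
\]
The volume element is $(X_2-X_1)\,d\phi\,dX_1\,dX_2\,dX\,dY\,dy$. In the
neck, the allowed $(X_1,X,X_2)$ form a simplex of volume $g^3/6$
\cite{hunter12}, where
\[
g=2\sqrt{a^2-Y^2}-2\sqrt{4-(y-Y)^2}.
\]

Moving any one disk along the first axis, moving $\vec p$ along the second,
and moving $\vec x_1$ and $\vec x_2$ together along the second are five
orthogonal displacements that keep $\phi$ fixed. Hence
\[
|\nabla f|^2\ge f_{X_1}^2+f_X^2+f_{X_2}^2+f_y^2+\tfrac12f_Y^2 .
\]
The sixth displacement changes $y$ and $Y$ at rates proportional to $X$ and
$X_1+X_2$. These are $O(\e)$ when $y$ and $Y$ are $O(\sqrt\e)$. For a
function of $y$ and $Y$ alone, the inequality is therefore an equality to
leading order.

Now measure $y$ and $Y$ in units of $\sqrt\e$, and $X_1+2$, $X$, and $X_2-2$
in units of $\e$. Then $g/\e$ tends to $g_0=2+y^2/2-yY$. The dominated
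convergence and compactness arguments of Sec.~\ref{diffusive} apply as
before. They reduce the contribution of one neck to
\begin{equation}
\frac{4\pi}{3}\,\e^3\int_{g_0>0}g_0^3\,
\big(h_y^2+\tfrac12h_Y^2\big)\,dy\,dY .
\label{neck}
\end{equation}

Rotating $(y,\sqrt2Y)$ to principal axes gives
$g_0=2+\lambda_+z_+^2-\lambda_-z_-^2$, with $\lambda_\pm=(\sqrt3\pm1)/4$. We
use the classical confocal coordinates for a hyperbolic neck,
\[
z_+=\ell\sinh\mu\cos\nu,\qquad z_-=\ell\cosh\mu\sin\nu ,
\]
with $\ell^2=2/\lambda_++2/\lambda_-$. The neck becomes the strip
$|\nu|<\nu_0$, where $\tan^2\nu_0=2+\sqrt3$. The weight factorizes:
\[
g_0=2\Big(1-\frac{\sin^2\nu}{\sin^2\nu_0}\Big)
\Big(1+\frac{\sinh^2\mu}{\cos^2\nu_0}\Big).
\]
These coordinates are conformal. If $h$ goes from 0 to 1 along the strip, the
Cauchy--Schwarz inequality at each $\nu$ bounds Eqn.~\ref{neck} below by
$(16\sqrt2\pi/3)J\e^3$, where
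\begin{equation}
J=\frac{\displaystyle\int_{-\nu_0}^{\nu_0}
(1-\sin^2\nu/\sin^2\nu_0)^3\,d\nu}
{\displaystyle\int_{-\infty}^{\infty}
(1+\sinh^2\mu/\cos^2\nu_0)^{-3}\,d\mu}.
\label{J}
\end{equation}
Equality holds for a function $h(\mu)$ with
$h'\propto(1+\sinh^2\mu/\cos^2\nu_0)^{-3}$. Three necks and two states then
give Eqn.~\ref{main3}, once we match the neck to the states.

For the upper bound, set $h'=0$ for $|\mu|>M$ and renormalize. The region
$|\mu|\le M$ lies within $|y-Y|<K$ for some $K$. Use $h$ in each neck up to
the lines $y-Y=\pm K$, and elsewhere use 1 or 0 according to the orientation
of the three centers. This is a continuous trial function, and we let
$\e\to0$ and then $M\to\infty$.

For the lower bound, we need the limit $h$ of the minimizers to tend to 0 and
1 at the two ends. In unscaled units, the wedge $|Y|<|y|/10$ has
$g\ge(y-Y)^2/2-Y^2\ge y^2/3$. Increase $|y|$ from a value $\asymp M\sqrt\e$
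to $1/2$, keeping $Y/y$ and the barycentric coordinates in the simplex fixed.
These paths end in a state and have $B\ge C^{-1}|y|^7$. Equation \ref{paths}
gives $\langle(\Delta f)^2\rangle\le CM^{-6}$, so $h$ has the right limits in
the wedge.

On any narrower strip $|\nu|<\nu_1<\nu_0$, the weight is at least
$C^{-1}e^{6|\mu|}$. Poincar\'e's inequality then shows that the variance of
$h$ on unit lengths of that strip tends to zero as $|\mu|\to\infty$. For
$\nu_1$ near $\nu_0$ the wedge fills a fixed fraction of each such length, so
the limits hold in mean square across the strip. Applying the bound on this
strip and letting $\nu_1\to\nu_0$ completes the proof of Eqn.~\ref{main3}.

The count $\e^{7/2}$ of Ref.~\cite{hunter12} is the correct area of the
collinear surface. As in Eqn.~\ref{flux}, it implies $\tau\ge
C^{-1}\e^{-7/2}$ for ballistic motion. Diffusion is faster because the neck
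has a length of only $\e^{1/2}$.

\section{Conclusions}

We have found the leading behavior of the diffusive switching time for every
number of disks that can change order in a circle of radius just above 3. For
the four disk model, the main points are that (a) the exponent is 5, for
diffusive and ballistic dynamics alike; (b) the rate is limited by the motion
of the outer disks around a caged disk; and (c) the limiting landscape of the
cage is given by Eqn.~\ref{w4}, and its conductance fixes the diffusive
prefactor.

The conductance also makes precise a point stressed in Ref.~\cite{weeks20}.
Changing coordinates on $H$ changes both the apparent free energy and the
apparent diffusivity. Equation \ref{kappa} involves only their invariant
combination, so the rate stays the same.

Our results describe the limit $\e\to0$, and we have not bounded the
corrections. They do not conflict with an effective exponent near $9/2$ at
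the sizes that have been simulated. Over a full decade in $\e$, the two power
laws differ by a factor of only $\sqrt{10}$. A numerical test would need
smaller $\e$, steps much shorter than $\e$, and a rule that does not count a
return to the same state as a switch. It would also need values of $Z_N$ and
$\kappa_N$, which we have not computed.

Finally, the ballistic problem is less complete than the diffusive one. We
have no prefactor for four disks. For three and five disks we have only the
lower bounds $\tau\ge C^{-1}\e^{-7/2}$ and $\tau\ge C^{-1}\e^{-6}$. The first
of these already shows that the two kinds of dynamics need not share an
exponent.

\end{document}
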